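\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Superdiffusion between two heat baths]{Law of large numbers and stationary current for the superdiffusion of energy between two heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unpinned harmonic chain of $n+1$ atoms with random exchange of momenta and a Langevin bath at each end. We prove a law of large numbers for its energy profile in the superdiffusive scaling. It holds for every initial law of mean energy $O(n)$, uniformly in macroscopic times $t\ge\delta>0$. We give a necessary and sufficient condition for the limit to start from the initial energy profile. In the stationary state the temperature profile converges uniformly and the current is asymptotic to $\kappa(T_L-T_R)n^{-1/2}$. The limit is a fractional heat equation whose jumps are reflected at the ends with probability $(1-\tg)^2/(1+\tg)^2$, where $\tg$ is the coupling to the baths. This confirms a prediction of Cividini, Kundu, Miron and Mukamel, and corrects the boundary coefficient in a theorem of Komorowski and Olla.
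\end{abstract}

\maketitle

\section{Introduction}

In one-dimensional chains that conserve momentum, long sound waves are rarely scattered, and energy is expected to spread faster than diffusively. This can be proved for the harmonic chain with a noise that conserves energy and momentum. Its Green--Kubo conductivity is infinite \cite{BBO}. On the whole line its mean energy profile obeys a heat equation with generator proportional to $-|\Delta|^{3/4}$ \cite{JKO}; see also \cite{BGJ}. This paper treats a finite chain between two heat baths, both in its evolution and in its stationary state.

\subsection*{Model}
The state is $X=(r_1,\dots,r_n,p_0,\dots,p_n)\in\Omega_n=\R^{2n+1}$. With $r_0=r_{n+1}=0$, the Hamiltonian equations are
\[
\dot r_x=p_x-p_{x-1},\qquad \dot p_x=r_{x+1}-r_x .
\]
Each pair of neighbours swaps its momenta at rate $\ga>0$. The momenta $p_0$ and $p_n$ also receive independent Langevin terms $-\tg p\dd t+\sqrt{2\tg T}\dd\beta$, with $\tg>0$ and with $T=T_L$ and $T=T_R$ respectively.

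\subsection*{Scaling limit}
We observe the chain at times of order $n^{3/2}$ and prove three results.
\begin{enumerate}
\item The random energy profile is close in $L^1$ to a solution of a fractional heat equation, uniformly for $t\ge\delta$. The only assumption is that the mean initial energy is $O(n)$ (Theorem \ref{thm:main}).
\item This solution starts from the initial energy profile if and only if wavelengths of order $\sqrt n$ or longer carry energy $o(n)$ (Theorem \ref{thm:iff}).
\item The stationary temperature profile converges uniformly, and $\sqrt n$ times the stationary current has a limit, given by a variational formula (Theorem \ref{thm:ness}).
\end{enumerate}
We do not obtain rates of convergence, and we do not treat pinned ends.

\subsection*{Context}
The closest work is that of Komorowski and Olla \cite[Theorem 2.8]{KO}, reviewed in \cite{KO2}. It concerns the \emph{expected} profile at finite times. It assumes centred initial data, an initial profile in $H^{3/4}$, and a Hilbert--Schmidt bound on the initial covariance. Our equation has the form found in \cite{KO}, with a different reflection coefficient; see Section \ref{sec:compare}. No result of \cite{KO} is used in the proofs of our theorems.

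Komorowski, Olla and Simon \cite{KOS} recently proved a time-integrated law of large numbers for the diffusive chain with velocity flips, under a fourth moment assumption. They name the momentum conserving case as a further direction.

The stationary state was computed formally by Lepri, Mej\'ia-Monasterio and Politi \cite{LMP} for pinned ends. For free ends, Cividini, Kundu, Miron and Mukamel \cite{CKMM} used fluctuating hydrodynamics to predict the reflection coefficient and an integral equation for the profile. Theorem \ref{thm:ness} proves their prediction. We know of no earlier proof of the $n^{-1/2}$ law in the stationary state of this chain.

We reduce the covariance equation to a closed equation for local temperatures. This idea appears in \cite{BLL} for self-consistent reservoirs and in \cite{Lu} for velocity flips. Here it gives an electric network with long-range conductances, which we can compute. We also use the conditionally Gaussian structure of such chains \cite{BKLL}, a smoothing estimate in the style of Kato \cite{Ka}, and corrected test functions in the spirit of \cite{GJ,BGJ}.

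\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the results and Section \ref{sec:remarks} discusses the limiting equation. Section \ref{sec:mean} studies the mean motion, and Section \ref{sec:cov} constructs the network. Energy bounds follow in Section \ref{sec:bounds}. The theorems are proved in Sections \ref{sec:ness}--\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ depend only on $\ga$, $\tg$ and fixed test functions. We write $\asymp$ for two-sided bounds with such constants.

\subsection{The dynamics}
Put $N=n+1$ and $u_i=i/N$ for $0\le i\le N$. Let $e_x$ and $e_y'$ be the coordinate vectors of $p_x$ and $r_y$. For $1\le y\le n$ define
\[
v_y=e_y-e_{y-1},\qquad a_y=\sqrt{2\ga}\,v_y,\qquad a_0=\sqrt{2\tg}\,e_0,\qquad a_N=\sqrt{2\tg}\,e_n .
\]
The index $y$ always runs over $1,\dots,n$, and $i,j$ run over $0,\dots,N$. Let $\nabla r_x=r_{x+1}-r_x$ and $\nabla^\star p_y=p_y-p_{y-1}$. Let $\Delta=\nabla\nabla^\star$ be the discrete Neumann Laplacian, and let $E$ be the projection on the sites $0,n$. Set
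\[
A(r,p)=(-\nabla^\star p,\,-\nabla r+\Gamma p),\qquad \Gamma=-\ga\Delta+\tg E,\qquad U_s=e^{-sA}.
\]
If $m_y$ are compensated Poisson processes of rate $\ga$, the dynamics reads
\[
\mathrm dX=-AX\dd t-\sum_y v_y\ip{v_y}{X(t-)}\dd m_y+\sqrt{T_L}\,a_0\dd\beta_L+\sqrt{T_R}\,a_N\dd\beta_R .
\]
Let $\mathcal G$ be its generator. We allow $T_L,T_R\ge0$. With $\Sigma(r,p)=(-r,p)$ we have
\begin{equation}\label{A}
A+A^T=\sum_i a_i\otimes a_i,\qquad A^T=\Sigma A\Sigma,\qquad Ae_y'=v_y,\qquad \|A\|\le C .
\end{equation}
An eigenvector of $A$ with imaginary eigenvalue is orthogonal to all $a_i$. It has $p=0$, hence $\nabla r=0$, hence $r=0$. So $U_s$ is a contraction that decays exponentially for each $n$, and
\begin{equation}\label{sumrule}
\int_0^\infty\sum_i\ip{a_i}{U_sX}^2\dd s=|X|^2 .
\end{equation}

From now on $X(t)$ is the state at time $N^{3/2}t$. Our estimates are uniform in $t$, so one may use $n$ in place of $N$ in the scaling. For $\varphi\in C[0,1]$ let $\Phi_\varphi$ be the diagonal matrix that multiplies $r_x$ and $p_x$ by $\varphi(u_x)$. The energy profile and the total energy are
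\[
\pi_n(t,\varphi)=\frac1{2N}\ip{X(t)}{\Phi_\varphi X(t)},\qquad \cH_n(t)=\frac12|X(t)|^2 .
\]

\subsection{The limiting equation and its boundary conditions}
For $u\in(0,1)$ and $m\in\Z$, let $[u]_m$ be the mirror image of $u$ in $[m,m+1]$. It equals $m+u$ for even $m$ and $m+1-u$ for odd $m$. Put
\[
R=\Big(\frac{1-\tg}{1+\tg}\Big)^2,\qquad \mathfrak c=\frac1{4\sqrt{\pi\ga}},
\]
and define
\begin{equation}\label{kernels}
\begin{gathered}
q(u,u')=\frac{3\mathfrak c}4\sum_{m\in\Z}\frac{R^{|m|}}{|u-[u']_m|^{5/2}},\qquad
b(u)=\frac{\mathfrak c(1-R)}2\sum_{m\ge0}\frac{R^m}{[u]_m^{3/2}},\\
b_*=\mathfrak c(1-R)^2\sum_{m\ge0}\frac{R^{2m}}{(2m+1)^{1/2}} .
\end{gathered}
\end{equation}
The limiting equation is
\begin{equation}\label{pde}
\partial_tT(u)=\int_0^1q(u,u')[T(u')-T(u)]\dd u'+b(u)[T_L-T(u)]+b(1-u)[T_R-T(u)].
\end{equation}
We interpret it through the quadratic form
\begin{align*}
\D(f)={}&\iint_{u<u'}q(u,u')[f(u)-f(u')]^2\dd u\dd u'+b_*[f(0)-f(1)]^2\\
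&+\int_0^1\Big\{b(u)[f(u)-f(0)]^2+b(1-u)[f(u)-f(1)]^2\Big\}\dd u .
\end{align*}

Let $C_0$ be the space of continuous functions on $[0,1]$ that vanish at both ends. We use the following standard facts \cite[Chapter 1]{LM}. The space $H^{3/4}=H^{3/4}(0,1)$ embeds compactly in $C[0,1]$. The closure $H_0^{3/4}$ of $C_c^\infty(0,1)$ equals $H^{3/4}\cap C_0$. Hardy's inequality $\|u^{-3/4}f\|_{L^2}\le C\|f\|_{H^{3/4}}$ holds on $H^{3/4}_0$.

Since $q\asymp|u-u'|^{-5/2}$ and $b\asymp u^{-3/2}$, the form $\D$ is continuous on $H^{3/4}$ and is a coercive Dirichlet form on $H_0^{3/4}$. Let $P_t$ be its semigroup on $L^2(0,1)$, and let $G=\int_0^\infty P_t\dd t$. Then $P_t$ is a contraction in the supremum norm. As an operator from $L^2$ to $C_0$ it is norm continuous in $t>0$ and tends to $0$ as $t\to\infty$. Its eigenfunctions span a dense subspace of $C_0$.

Let $T_*$ be the minimizer of $\D$ under $f(0)=T_L$, $f(1)=T_R$. For a finite measure $\nu$ on $[0,1]$, the solution $T_\nu$ of \eqref{pde} with initial datum $\nu$ is defined by
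\[
\ip{T_\nu(t)}{\varphi}=\ip{T_*}{\varphi}+\nu(P_t\varphi)-\ip{T_*}{P_t\varphi},\qquad t>0 .
\]

\subsection{The macroscopic limit of the energy}
To a configuration $X$ we attach the measure
\[
\nu_n[X]=\frac1{2N}\sum_{y}\delta_{u_y}\int_0^\infty\ip{a_y}{U_sX}^2\dd s .
\]
It records where the exchanges turn the energy of the mean motion $U_sX$ into heat. By \eqref{sumrule} its mass is at most $|X|^2/2N$.

\begin{theorem}[Law of large numbers]\label{thm:main}
Let $\varphi\in C[0,1]$ and $\delta>0$. There is a sequence $\eps_n\to0$, depending only on $\varphi,\delta,\ga,\tg$, with the following property. For all $T_L,T_R\ge0$ and every initial law with $\E\cH_n(0)<\infty$,
\begin{equation}\label{main}
\sup_{t\ge\delta}\E\Big|\pi_n(t,\varphi)-\ip{T_{\nu_n[X(0)]}(t)}{\varphi}\Big|\le\eps_n\Big(T_L+T_R+\frac{\E\cH_n(0)}N\Big).
\end{equation}
The same bound holds for the equipartition defect
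\[
\sup_{t\le1/\delta}\E\Big|\int_0^t\frac1N\sum_x\varphi(u_x)\big(p_x^2(s)-r_x^2(s)\big)\dd s\Big| .
\]
\end{theorem}

Extend $X$ by zero to $\Z$, let $\hat X(k)=\sum_xe^{-ikx}(r_x,p_x)$, and put
\[
|X|_K^2=\frac1{2\pi}\int_{|k|\le K/\sqrt N}|\hat X(k)|^2\dd k .
\]

\begin{theorem}[The initial datum]\label{thm:iff}
Suppose that $\E\pi_n(0,\varphi)\to\nu_0(\varphi)$ for all $\varphi\in C[0,1]$, where $\nu_0$ is a finite measure without atoms at $0$ and $1$.
\begin{enumerate}
\item[(i)] We have $\E\pi_n(t,\varphi)\to\ip{T_{\nu_0}(t)}{\varphi}$ for all $t>0$ and $\varphi\in C[0,1]$ if and only if
\begin{equation}\label{H}
\E|X(0)|_K^2=o(n)\quad\text{for every }K>0 .
\end{equation}
\item[(ii)] If \eqref{H} holds and $\pi_n(0,\varphi)\to\nu_0(\varphi)$ in probability for all $\varphi$, then
\[
\sup_{t\ge\delta}\E\big|\pi_n(t,\varphi)-\ip{T_{\nu_0}(t)}{\varphi}\big|\to0\quad\text{for all }\delta>0,\ \varphi\in C[0,1].
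\]
\item[(iii)] These limits do not change if one adds to $X(0)$ a configuration $\bar X$ with $\E|\bar X|^2=O(n)$ and $\E(|\bar X|^2-|\bar X|_K^2)=o(n)$ for every $K>0$.
\end{enumerate}
\end{theorem}

Part (iii) covers macroscopic profiles of stretch and momentum. Their energy is lost to the baths and does not heat the chain.

Let $S(t)=\E[X(t)\otimes X(t)]$. The form $|X|_K^2$ is given by a matrix between $0$ and $I$ of trace at most $CK\sqrt N$. Hence $\E|X(0)|_K^2\le CK^{1/2}N^{1/4}\|S(0)\|_{\rm HS}$, and \eqref{H} holds whenever $\|S(0)\|_{\rm HS}=o(n^{3/4})$. The assumption in \cite{KO} is $\|S(0)\|_{\rm HS}=O(n^{1/2})$.

\subsection{The stationary state and its current}

\begin{theorem}[Anomalous Fourier law]\label{thm:ness}
For each $n$ the chain has a unique invariant law. Denote by $\E_*$ its expectation and by $S_*$ its matrix of second moments.
\begin{enumerate}
\item[(i)] The entries of $S_*-\Phi_{T_*}$ tend to $0$ uniformly. In particular, $\max_x|\E_*p_x^2-T_*(u_x)|\to0$.
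\item[(ii)] The current $J_n=\tg(T_L-\E_*p_0^2)$ satisfies $\sqrt n\,J_n\to\kappa(T_L-T_R)$, where
\[
\kappa=\min\{\D(f):f\in H^{3/4},\ f(0)=1,\ f(1)=0\}\in(0,\infty).
\]
\item[(iii)] $\E_*|\pi_n(0,\varphi)-\ip{T_*}{\varphi}|\to0$ for every $\varphi\in C[0,1]$.
\end{enumerate}
\end{theorem}

\section{Remarks on the limiting equation}\label{sec:remarks}

\subsection{The stationary problem}
Writing each increment of $f$ as an integral of $f'$ gives
\[
\D(f)=\mathfrak c\int_0^1\!\!\int_0^1\sum_{m\in\Z}\frac{(-R)^{|m|}}{|u-[u']_m|^{1/2}}\,f'(u)f'(u')\dd u\dd u' .
\]
The Euler--Lagrange equation of this form is the integral equation (5), (18) of \cite{CKMM}. The constant $\kappa$ is invariant under $\tg\mapsto1/\tg$. For $\tg=1$ we have $R=0$, and we can use the classical identity
\[
\int_0^1|u-u'|^{-1/2}[u'(1-u')]^{-1/4}\dd u'=\pi\sqrt2,\qquad u\in[0,1].
\]
It gives $T_*'(u)\propto[u(1-u)]^{-1/4}$ and $\kappa=\pi/\big(4\sqrt{2\ga}\,\Gamma(3/4)^2\big)$, where $\Gamma(\cdot)$ is Euler's function.

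\subsection{Comparison with the coefficient in \cite{KO}}\label{sec:compare}
The jump kernel of \cite[Section 3]{KO} is built from the Green's function of $\varrho-\partial_u^2$ with Robin parameter $2\tg\sqrt\varrho$. Its expansion in images is
\[
\frac1{2\sqrt\varrho}\sum_{m\in\Z}\tilde R^{|m|}e^{-\sqrt\varrho\,|u-[u']_m|},\qquad \tilde R=\frac{1-2\tg}{1+2\tg}.
\]
The equation of \cite{KO} is thus \eqref{pde} with $\tilde R$ in place of $R$. It becomes ours when $\tg$ is replaced there by $\tg/(1+\tg^2)$. The two coefficients agree to first order at $\tg=0$, but $\tilde R<R$ for every $\tg>0$.

The two equations have different solutions. Take nonnegative $f,g\in C_c^\infty(0,1)$ with disjoint supports, and let $T_L=T_R=1$. Start from independent centred Gaussians of variance $1+g(u_x)$. Both \cite[Theorem 2.8]{KO} and Theorem \ref{thm:iff} cover these data. For either equation, the derivative of $\ip{T(t)}f$ at $t=0$ is $\iint f(u)q(u,u')g(u')$, with the corresponding kernel $q$. Near the origin the kernels differ by $\frac34\mathfrak c(R-\tilde R)(u+u')^{-5/2}+O(1)$. So the derivatives differ when the supports are close to $0$. Therefore \cite[Theorem 2.8]{KO} needs the above change of coefficient.

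The discrepancy appears to arise in the estimate of $\mathcal P^{(p)}_{n,pr}$ in \cite[Section 10.1]{KO}. Substituting $\lambda_j\approx\varrho_j^2/(n+1)$ into $\theta^{(p,pr)}_{j,j'}$ produces a factor $(n+1)^{1/2}$ that is missing there.

\section{The mean motion}\label{sec:mean}

\subsection{The Green's function}
Let $z=\mathrm i\omega$ with $\omega\in\R\setminus\{0\}$. Put
\[
Z=(4+4\ga z+z^2)^{1/2},\qquad \zeta=\frac{Z-z}{Z+z},\qquad \eta=\frac{Z-z-2\tg}{Z+z+2\tg},
\]
where $\operatorname{Re}Z>0$. Since $\omega\operatorname{Im}Z>0$, we have $|\zeta|,|\eta|<1$. Both tend to $0$ as $|\omega|\to\infty$, because $Z=z+2\ga+o(1)$. As $\omega\to0$,
\begin{equation}\label{small}
Z\to2,\qquad \eta\to\frac{1-\tg}{1+\tg},\qquad \log\zeta=-\mathrm i\omega-\frac{\ga\omega^2}2+O(|\omega|^3).
\end{equation}
By continuity,
\begin{equation}\label{global}
\sup_\omega|\eta|<1,\quad |Z|\asymp1+|\omega|,\quad |1-\zeta|\asymp1\wedge|\omega|,\quad |\zeta|\le e^{-c(1\wedge\omega^2)},
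\end{equation}
and $|\zeta|\ge e^{-C\omega^2}$ for $|\omega|\le1$.

Eliminating $r$ shows that the momentum block of $(z+A)^{-1}$ is $(z-\sigma\Delta+\tg E)^{-1}$, where $\sigma=\ga+1/z$. One checks that
\[
\sigma(1-\zeta)=\tfrac12(Z-z),\qquad \sigma(\zeta^{-1}-1)=\tfrac12(Z+z).
\]
Hence $L_x=\zeta^{-x}+\eta\zeta^x$ solves $zL_x=\sigma(L_{x+1}+L_{x-1}-2L_x)$, together with the left boundary condition $\sigma(L_0-L_{-1})=\tg L_0$. Its Wronskian with the right solution $L_{n-x}$ is
\[
\sigma(L_{x+1}L_{n-x}-L_xL_{n-x-1})=Z\zeta^{-n}(1-\eta^2\zeta^{2n}).
\]
Therefore
\begin{equation}\label{green}
\ip{e_x}{(z+A)^{-1}e_{x'}}=\frac{\zeta^nL_xL_{n-x'}}{Z(1-\eta^2\zeta^{2n})},\qquad x\le x' .
\end{equation}
Put $\ell_0=\sqrt{2\tg}\,(1+\eta)$ and $\ell_y=\sqrt{2\ga}\,(1-\zeta)(1-\eta\zeta^{2y-1})$. Taking differences in \eqref{green} gives
\begin{equation}\label{greenij}
\ip{a_i}{(z+A)^{-1}a_j}=\pm\frac{\zeta^{j-i-1}\ell_i\ell_{N-j}}{Z(1-\eta^2\zeta^{2n})},\qquad i<j .
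\end{equation}

\subsection{Decay estimates}
Define
\[
\Lambda_\alpha(X)=\int_0^\infty(1+s)^{-\alpha}|U_sX|^2\dd s .
\]

\begin{lemma}\label{lem:decay}
For every coordinate vector $e$ and every $\phi\in L^2(0,\infty)$ with bounded support,
\begin{gather}
\Big|\int_0^\infty\phi(s)U_se\dd s\Big|\le C\|\phi\|_{L^2},\label{kato}\\
\Lambda_0(X)\le CN|X|^2,\qquad \Lambda_0(AX)\le C|X|^2,\qquad \|U_s\|\le Ce^{-cs/N},\label{Lam}\\
|U_se|\le C(1+s)^{-1/4}e^{-cs/N},\qquad |U_sv_y|\le C(1+s)^{-3/4}e^{-cs/N}.\label{decay}
\end{gather}
In particular $\Lambda_0(e)\le C\sqrt N$.
\end{lemma}

\begin{proof}
We first show that $|\ip e{(z+A)^{-1}e}|\le C$. By \eqref{global}, all the entries \eqref{green} are bounded, which settles $e=e_x$. For $e=e_y'$ we use $Ae=v_y=-A^Te$ to get
\[
\ip{v_y}{(z+A)^{-1}v_y}=z-z^2\ip e{(z+A)^{-1}e}.
\]
This suffices for $|\omega|\ge1$. For $|\omega|\le1$, formula \eqref{green} and the Wronskian show that the left side equals
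\[
\frac1\sigma-\frac{\ell_y\ell_{N-y}}{2\ga\zeta Z(1-\eta^2\zeta^{2n})}=z+O(\omega^2),
\]
and the bound follows again.

Let $Y(t)=\int_t^\infty\phi(s)U_{s-t}e\dd s$. Then $Y'=AY-\phi e$, so $\frac{\mathrm d}{\mathrm dt}|Y|^2\ge-2\phi\ip eY$. By Plancherel's identity and the bound just proved, $\|\ip eY\|_{L^2}\le C\|\phi\|_{L^2}$. Thus $|Y(0)|^2\le C\|\phi\|_{L^2}^2$, which is \eqref{kato}.

By duality, $\int_0^\infty\ip e{U_s^TX}^2\dd s\le C|X|^2$. Summing over $e$ and using $U_s^T=\Sigma U_s\Sigma$ gives the first bound in \eqref{Lam}. As $|U_sX|$ is nonincreasing, $\|U_s\|^2\le CN/s$. The semigroup property then gives the third bound.

Write $(r,p)=U_sX$. We have $2\int_0^\infty\ip p{\Gamma p}\dd s=|X|^2$ and $|\nabla^\star p|^2+|\Gamma p|^2\le C\ip p{\Gamma p}$. Moreover,
\[
\frac{\mathrm d}{\mathrm ds}\ip p{\nabla r}\ge\frac12|\nabla r|^2-\frac12|\Gamma p|^2-|\nabla^\star p|^2 .
\]
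So $\int_0^\infty|\nabla r|^2\dd s\le C|X|^2$, and the second bound in \eqref{Lam} follows. By monotonicity it implies $\|AU_s\|\le Cs^{-1/2}$.

Finally, for $\tau>0$,
\[
e=\frac1\tau\int_0^\tau U_te\dd t+A\int_0^\tau\Big(1-\frac t\tau\Big)U_te\dd t .
\]
Hence \eqref{kato} gives $|U_se|^2\le C(\tau^{-1}+\tau/s)$. Take $\tau=\sqrt s$. For $v_y$, use $U_sv_y=AU_{s/2}U_{s/2}e_y'$. The exponential factors come from $U_s=U_{s/2}U_{s/2}$.
\end{proof}

\section{The covariance matrix and an electric network}\label{sec:cov}

\subsection{Exact identities}
Let $\theta_y(X)=\frac12\ip{v_y}X^2$, $\theta_0=T_L$ and $\theta_N=T_R$. For a symmetric matrix $W$, It\^o's formula gives
\begin{equation}\label{ito}
\mathcal G\ip X{WX}=-\ip X{(A^TW+WA)X}+\sum_i\theta_i(X)\ip{a_i}{Wa_i}.
\end{equation}
Equivalently, with $g_i(t)=\E\theta_i(X(t))$,
\begin{equation}\label{cov}
N^{-3/2}\dot S=-AS-SA^T+\sum_ig_i\,a_i\otimes a_i .
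\end{equation}

For $f=(f_0,\dots,f_N)$ define
\[
Q[f]=\int_0^\infty U_s^T\Big(\sum_if_i\,a_i\otimes a_i\Big)U_s\dd s,\qquad c_{ij}=\int_0^\infty\ip{a_i}{U_sa_j}^2\dd s .
\]
A function on $[0,1]$ is identified with the vector $f_i=f(u_i)$. By \eqref{A} and \eqref{sumrule}, we have $c_{ij}=c_{ji}$ and
\begin{equation}\label{Q}
Q[1]=I,\quad \|Q[f]\|\le\|f\|_\infty,\quad \ip{a_i}{Q[f]a_i}=\sum_jc_{ij}f_j,\quad \sum_jc_{ij}=|a_i|^2 .
\end{equation}
Also $A^TQ[f]+Q[f]A=\sum_if_i\,a_i\otimes a_i$. If $f_0=f_N=0$, then $\nu_n[X](f)=\frac1{2N}\ip X{Q[f]X}$.

We regard the $c_{ij}$ as conductances and put
\[
(\cL_nf)_i=\frac{N^{3/2}}2\sum_jc_{ij}(f_j-f_i),\qquad \D_n(f)=\frac{\sqrt N}2\sum_{i<j}c_{ij}(f_i-f_j)^2 .
\]
Thus $\D_n(f,h)=-\frac1N\sum_ih_i(\cL_nf)_i$. All $c_{ij}$ are positive, by \eqref{greenij}. So there is a unique vector $T^n$ with $T_0^n=T_L$, $T_N^n=T_R$ and $(\cL_nT^n)_y=0$ for all $y$. Its entries lie between $T_L$ and $T_R$.

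Let $f_0=f_N=0$. Then $\sum_iT_i^n(\cL_nf)_i=0$ and $\ip{a_y}X^2=|a_y|^2\theta_y(X)$. Hence \eqref{ito} and \eqref{Q} give
\begin{equation}\label{key}
N^{3/2}\mathcal G\,\nu_n[X](f)=\frac1N\sum_y(\cL_nf)_y\big(\theta_y(X)-T_y^n\big).
\end{equation}

Next let $h$ be Lipschitz. The matrix $A^T\Phi_h+\Phi_hA-\sum_ih_i\,a_i\otimes a_i$ is banded, depends linearly and locally on $h$, and vanishes for constant $h$. So its norm is at most $C\Lip(h)/N$. Integrating along $U_s$ gives
\begin{equation}\label{flux}
|\ip X{(\Phi_h-Q[h])Y}|\le\frac{C\Lip(h)}N\int_0^\infty|U_sX|\,|U_sY|\dd s .
\end{equation}
For coordinate vectors the right side is $O(N^{-1/2})$. Approximating $f\in C[0,1]$ by Lipschitz functions, we conclude that
\begin{equation}\label{entries}
f^n\to f\text{ uniformly}\ \Longrightarrow\ \text{the entries of }Q[f^n]-\Phi_f\text{ tend to $0$ uniformly}.
\end{equation}

\subsection{Asymptotics of the conductances}

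\begin{proposition}\label{prop:c}
For $1\le i<j\le n$,
\begin{equation}\label{cbounds}
c_{ij}\asymp(j-i)^{-5/2},\qquad c_{0j}=c_{N-j,N}\asymp j^{-3/2},\qquad c_{0N}\asymp N^{-1/2}.
\end{equation}
For almost every $u<u'$, with $i=\lceil Nu\rceil$ and $j=\lceil Nu'\rceil$,
\[
N^{5/2}c_{ij}\to2q(u,u'),\qquad N^{3/2}c_{0j}\to2b(u'),\qquad N^{1/2}c_{0N}\to2b_* .
\]
The second limit also holds with $N-\lceil N(1-u')\rceil$ in place of $j$.
\end{proposition}

\begin{proof}
By Plancherel's identity, $c_{ij}$ is $(2\pi)^{-1}$ times the integral over $\omega$ of the squared modulus of \eqref{greenij}. By \eqref{global}, $|\ell_0|\asymp1$, $|\ell_y|\asymp1\wedge|\omega|$ and $|1-\eta^2\zeta^{2n}|\asymp1$. The range $|\omega|\ge1$ contributes $O(e^{-c(j-i)})$. On $|\omega|\le1$ the integrand lies between
\[
c\,\omega^{2k}e^{-C(j-i)\omega^2}\quad\text{and}\quad C\omega^{2k}e^{-c(j-i)\omega^2},
\]
where $k$ is the number of indices among $i,j$ that lie in $\{1,\dots,n\}$. This proves \eqref{cbounds}.

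Put $\omega=\xi/\sqrt N$. The same upper bound allows us to restrict to bounded $\xi$. There $\rho=\eta/\zeta$ tends to $(1-\tg)/(1+\tg)$. Expanding the denominator of \eqref{greenij} gives
\[
\frac{\zeta^{j-i}(1-\rho\zeta^{2i})(1-\rho\zeta^{2(N-j)})}{1-\rho^2\zeta^{2N}}=\sum_{m\in\Z}(-\rho)^{|m|}\zeta^{N|u_i-[u_j]_m|}.
\]
The series converges geometrically, uniformly for large $N$. Let $d_m=|u-[u']_m|$. By \eqref{small}, the power of $\zeta$ in the $m$-th term is
\[
\exp\big(-\mathrm i\xi d_m\sqrt N-\ga\xi^2d_m/2\big)+o(1).
\]
If $0<u<u'<1$ and $u+u'\ne1$, the $d_m$ are distinct. The Riemann--Lebesgue lemma then removes the cross terms in the square, and
\[
N^{5/2}c_{ij}\to\frac{\ga^2}{2\pi}\sum_{m\in\Z}R^{|m|}\int_\R\xi^4e^{-\ga\xi^2d_m}\dd\xi=2q(u,u').
\]

For $c_{0j}$ and $c_{0N}$ the corresponding series are
\[
\sum_{m\ge0}(-\rho)^m\zeta^{N[u_j]_m}\quad\text{and}\quad\sum_{m\ge0}\rho^{2m}\zeta^{(2m+1)N}.
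\]
Since $|\ell_0|^2\to8\tg/(1+\tg)^2=2(1-R)$, the same argument gives, whenever $j=Nu'+O(1)$,
\begin{align*}
N^{3/2}c_{0j}&\to\frac{\ga(1-R)}{2\pi}\sum_{m\ge0}R^m\int_\R\xi^2e^{-\ga\xi^2[u']_m}\dd\xi=2b(u'),\\
N^{1/2}c_{0N}&\to\frac{(1-R)^2}{2\pi}\sum_{m\ge0}R^{2m}\int_\R e^{-\ga\xi^2(2m+1)}\dd\xi=2b_* .\qedhere
\end{align*}
\end{proof}

\subsection{Convergence of the variational problems}
By \eqref{cbounds}, $c_{ij}\ge c|i-j|^{-5/2}$ for all $i\ne j$. Let $I\subset I'$ be intervals of indices with $|I'|\le3|I|$. The averages of $f$ over them satisfy
\[
|\bar f_I-\bar f_{I'}|^2\le\frac1{|I||I'|}\sum_{i\in I,\,j\in I'}(f_i-f_j)^2\le C\Big(\frac{|I'|}N\Big)^{1/2}\D_n(f).
\]
Halve $[i,j]$ repeatedly towards each of its ends and sum the geometric series. This gives
\begin{equation}\label{morrey}
|f_i-f_j|\le C\D_n(f)^{1/2}|u_i-u_j|^{1/4}.
\end{equation}

\begin{proposition}\label{prop:gamma}
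Consider one of the following two cases.
\begin{enumerate}
\item[(a)] $f^n=T^n$ and $f=T_*$.
\item[(b)] $f_0^n=f_N^n=0$, $-(\cL_nf^n)_y=\psi_y^n$ and $f=G\psi$. Here $\psi\in C[0,1]$, $\frac1N\sum_y|\psi_y^n|\le C$, and $\frac1N\sum_y\psi_y^nh_y\to\ip\psi h$ for all $h\in C_0$.
\end{enumerate}
Then $f^n\to f$ uniformly and $\D_n(f^n)\to\D(f)$. In case (b), also $\D_n(f^n-h)\to\D(f-h)$ for every Lipschitz $h\in C_0$.
\end{proposition}

\begin{proof}
Put $\psi^n=\psi=0$ in case (a). Under their boundary conditions, $f^n$ and $f$ are the unique minimizers of
\[
I_n(h)=\D_n(h)-\frac2N\sum_y\psi_y^nh_y\quad\text{and}\quad I(h)=\D(h)-2\ip\psi h .
\]
For Lipschitz $h$, Proposition \ref{prop:c} and dominated convergence give $\D_n(h)\to\D(h)$. The dominating functions are multiples of $|u-u'|^{-1/2}$ and of $1$. Lipschitz functions with the given boundary values approximate $f$ in $H^{3/4}$. Therefore $\limsup I_n(f^n)\le I(f)$.

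With \eqref{morrey} this bounds $\D_n(f^n)$, so the linear interpolations of $f^n$ are relatively compact in $C[0,1]$. If $\bar f$ is the limit along a subsequence, Fatou's lemma gives $\D(\bar f)\le\liminf\D_n(f^n)$ along it. Thus $\bar f\in H^{3/4}$ and $I(\bar f)\le I(f)$. Hence $\bar f=f$, and the energies converge. The last claim follows from $\D_n(f^n,h)=\frac1N\sum_y\psi_y^nh_y\to\D(f,h)$.
\end{proof}

\section{Energy bounds}\label{sec:bounds}

Multiplying $X$ by a constant multiplies both temperatures by its square. By this scaling and by conditioning on $X(0)$, it suffices to prove Theorem \ref{thm:main} uniformly under the normalization
\begin{equation}\label{norm}
X(0)\text{ is deterministic},\qquad |X(0)|^2\le N,\qquad T_L,T_R\in[0,1].
\end{equation}
Write $X=X'+X''$, where both terms use the same Poisson clocks. The process $X'$ starts from $X(0)$ and has both temperatures equal to zero. The process $X''$ starts from $0$ and has temperatures $T_L,T_R$. The norm $|X'(t)|$ is nonincreasing along every trajectory.

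\begin{lemma}\label{lem:bounds}
Assume \eqref{norm}. For all $t\ge0$, all matrices $W\ge0$ and $\alpha\in\{0,\frac14\}$,
\begin{gather}
\E[X''(t)\otimes X''(t)]\le I,\qquad \E|X(t)|^4\le CN^2,\label{mom}\\
\E\big[|X(t)|^2\ip{X(t)}{WX(t)}\big]\le CN\,\E\ip{X(t)}{WX(t)},\label{hyper}\\
\E\Lambda_\alpha(X(t))\le CN^{3/2-\alpha}\big(1+\sqrt Ne^{-ct\sqrt N}\big),\label{ELam}\\
\max_y\Big|\int_0^t\big(g_y(s)-T_y^n\big)\dd s\Big|\le C .\label{occ}
\end{gather}
\end{lemma}

\begin{proof}
Condition on the Poisson clocks. Then $X'(t)$ is deterministic and $X''(t)$ is a centred Gaussian vector, with covariance $V(t)$ say. At a jump, $I-V$ is conjugated by a permutation. Between jumps it solves a Lyapunov equation with the nonnegative source
\[
(1-T_L)\,a_0\otimes a_0+(1-T_R)\,a_N\otimes a_N .
\]
So $V\le I$, and the conditional expectation of $|X(t)|^4$ is at most $CN^2$. This proves \eqref{mom}. Every real Gaussian variable $\chi$, centred or not, satisfies $\E\chi^4\le3(\E\chi^2)^2$. The conditional Cauchy--Schwarz inequality therefore gives \eqref{hyper} for $W$ of rank one. The general case follows by summation.

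Duhamel's formula for \eqref{cov} reads, with $t'=N^{3/2}t$,
\begin{equation}\label{duhamel}
S(t)=U_{t'}S(0)U_{t'}^T+\int_0^{t'}\sum_ig_i(t-sN^{-3/2})\,U_sa_i\otimes U_sa_i\dd s .
\end{equation}
We have $\sum_yg_y\le2\tr S\le CN$ and $g_0,g_N\le1$. Hence Lemma \ref{lem:decay} gives
\begin{align*}
\E|U_\tau X(t)|^2&\le|U_{\tau+t'}X(0)|^2+C\int_\tau^\infty\big[N(1+s)^{-3/2}+(1+s)^{-1/2}\big]e^{-cs/N}\dd s\\
&\le CNe^{-c\tau/N}\big[e^{-ct\sqrt N}+(1+\tau)^{-1/2}\big].
\end{align*}
Integrating against $(1+\tau)^{-\alpha}$ proves \eqref{ELam}.

Fix $y$. Let $f_0=f_N=0$, and let $-\cL_nf$ equal $N$ at $y$ and $0$ at the other interior indices. Then $\D_n(f)=f_y$, so \eqref{morrey} gives $\|f\|_\infty\le C$. Taking expectations in \eqref{key} and integrating in time proves \eqref{occ}.
\end{proof}

\section{The stationary state}\label{sec:ness}

We prove Theorem \ref{thm:ness}, except for part (iii). Fix $n$ and apply \eqref{occ} to $X'$, for which $T^n=0$. With \eqref{duhamel} it gives $\int_0^\infty\E|X'(t)|^2\dd t<\infty$. By monotonicity, $\E|X'(t)|^2\to0$. This quantity is a quadratic form in $X(0)$, so for large $t$ it is at most $\frac14|X(0)|^2$.

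Two copies of the chain driven by the same noise differ by a process of the type $X'$. So for large $t$ the transition kernel is a strict contraction in the quadratic Wasserstein distance. Its fixed point is an invariant law with finite second moment. The same coupling shows that it attracts every initial state, so it is the only invariant law.

In this state \eqref{cov} gives $S_*=\Sigma Q[g]\Sigma$, where $g_i=\E_*\theta_i$. Since $\Sigma a_i=a_i$,
\[
|a_y|^2g_y=\ip{a_y}{S_*a_y}=\sum_jc_{yj}g_j .
\]
Hence $g=T^n$ and
\begin{equation}\label{Sstar}
S_*=\Sigma Q[T^n]\Sigma .
\end{equation}
Part (i) follows from Proposition \ref{prop:gamma}(a) and \eqref{entries}. Next,
\[
J_n=\frac12\big(|a_0|^2T_L-\ip{a_0}{S_*a_0}\big)=\frac12\sum_jc_{0j}(T_L-T_j^n)=-N^{-3/2}(\cL_nT^n)_0 .
\]
As $(\cL_nT^n)_N=-(\cL_nT^n)_0$, we obtain
\[
\sqrt N\,J_n\,(T_L-T_R)=\D_n(T^n)\to\D(T_*)=\kappa(T_L-T_R)^2 .
\]
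This proves part (ii) when $T_L\ne T_R$. If $T_L=T_R$, then $T^n$ is constant and $J_n=0$.\qed

\section{Limit identification and proof of Theorem \ref{thm:main}}\label{sec:limit}

In this section we assume \eqref{norm}. All limits are uniform over such data.

\subsection{The martingale terms}
For a symmetric matrix $W$, let $M_t[W]$ be the martingale part of $\frac1{2N}\ip{X(t)}{WX(t)}$. It is linear in $W$.

\begin{lemma}\label{lem:mart}
We have $\E M_t[W]^2\le C(1+t)\,\eps$ in each of the following cases.
\begin{enumerate}
\item[(a)] $W=Q[f]$ with $f_0=f_N=0$, and $\eps=\D_n(f)$.
\item[(b)] $|\ip X{WY}|\le\lambda N^{-1}\int_0^\infty|U_sX||U_sY|\dd s$ for all $X,Y$, and $\eps=\lambda^2N^{-1/4}$.
\item[(c)] $W=\Phi_h$ with $h\in C_0$ Lipschitz, and $\eps=\Lip(h)^2N^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_y=Wv_y-\frac12\ip{v_y}{Wv_y}v_y$ be the projection of $Wv_y$ on $v_y^\perp$. The exchange across the bond $y$ changes $\ip X{WX}$ by $-2\ip{v_y}X\ip{w_y}X$. Hence
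\begin{equation}\label{qv}
\E M_t[W]^2\le\frac C{\sqrt N}\int_0^t\E\Big[\sum_y\ip{v_y}X^2\ip{w_y}X^2+\sum_{i=0,N}\ip{Wa_i}X^2\Big]\dd s .
\end{equation}

(a) Since $Q[1]=I$, for every $Y$ we have
\[
\ip Y{(Q[f]-f_i)a_i}=\int_0^\infty\sum_j(f_j-f_i)\ip{a_j}{U_sa_i}\ip{a_j}{U_sY}\dd s .
\]
The Cauchy--Schwarz inequality and \eqref{sumrule} give $|(Q[f]-f_i)a_i|^2\le\sum_jc_{ij}(f_j-f_i)^2$. Also $|w_y|\le|(Q[f]-f_y)v_y|$. Therefore
\[
\sum_y|w_y|^2+\sum_{i=0,N}|Wa_i|^2\le CN^{-1/2}\D_n(f).
\]
By \eqref{hyper}, $\E[\ip{v_y}X^2\ip{w_y}X^2]\le CN|w_y|^2g_y$. By \eqref{mom}, $\E\ip{Wa_i}X^2\le CN|Wa_i|^2$. Insert these bounds in \eqref{qv} and use \eqref{occ}.

(b) We may take $\lambda=1$. By \eqref{decay}, $\int_0^\infty(1+s)^{1/4}|U_sv_y|^2\dd s\le C$ and $\Lambda_0(a_i)\le C\sqrt N$. Also $|X|^2\le C\Lambda_{1/4}(X)$, because $\|A\|\le C$. The Cauchy--Schwarz inequality now gives
\[
\max_y\ip{w_y}X^2\le CN^{-2}\Lambda_{1/4}(X),\qquad \ip{Wa_i}X^2\le CN^{-3/2}\Lambda_0(X).
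\]
Since $\sum_y\ip{v_y}X^2\le4|X|^2$, the bound \eqref{hyper} shows that the integrand in \eqref{qv} is at most
\[
CN^{-1}\E\Lambda_{1/4}(X(s))+CN^{-3/2}\E\Lambda_0(X(s)).
\]
By \eqref{ELam} its integral is at most $C(1+t)N^{1/4}$.

(c) Here $|w_y|$, $|Wa_0|$ and $|Wa_N|$ are at most $C\Lip(h)/N$. Use \eqref{mom}.
\end{proof}

\subsection{The equation for the energy}
Write $Y_t=\nu_n[X(t)]$.

\begin{proposition}\label{prop:ident}
Let $\psi\in C[0,1]$ and $t_*>0$. Let $\Psi$ be either $\Phi_\psi$ or $(I+\Sigma)\Phi_\psi$. Then
\[
\sup_{t\le t_*}\E\Big|Y_t(G\psi)-Y_0(G\psi)+\int_0^t\Big[\frac{\ip{X(s)}{\Psi X(s)}}{2N}-\ip{T_*}\psi\Big]\dd s\Big|\to0 .
\]
\end{proposition}

\begin{proof}
Put $B=\int_0^\infty U_s^T\Psi U_s\dd s$. Then $A^TB+BA=\Psi$, and $\|B\|\le CN$ by \eqref{Lam}. Since $\Psi$ is diagonal, for any vector $h$ we have
\begin{equation}\label{trace}
\frac1{2N}\sum_ih_i\ip{a_i}{Ba_i}=\frac1{2N}\tr\big(\Psi\,\Sigma Q[h]\Sigma\big)=\frac1{2N}\tr\big(\Psi Q[h]\big).
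\end{equation}
By \eqref{entries}, this tends to $\ip\psi h$ for $h\in C[0,1]$. By \eqref{Q}, its modulus is at most $\|\Psi\|\,\|h\|_\infty$. So $\psi_y^n=\frac12\ip{a_y}{Ba_y}$ satisfies the hypotheses of Proposition \ref{prop:gamma}(b). Let $f^n$ be the corresponding solution, which tends to $f=G\psi$. Put
\[
W_n=Q[f^n]+N^{-3/2}B .
\]
Apply \eqref{key} to the first term and \eqref{ito} to the second. The terms containing $\theta_y(X)$ cancel, and we obtain the exact identity
\[
N^{3/2}\mathcal G\,\frac{\ip X{W_nX}}{2N}=-\frac{\ip X{\Psi X}}{2N}+\frac1{2N}\sum_iT_i^n\ip{a_i}{Ba_i}.
\]
The last term tends to $\ip{T_*}\psi$, by \eqref{trace}, \eqref{entries} and Proposition \ref{prop:gamma}(a). Moreover $\|W_n-Q[f]\|\to0$.

It remains to bound the martingale. For a Lipschitz $h\in C_0$, write
\[
W_n=Q[f^n-h]+\big(Q[h]-\Phi_h+N^{-3/2}B\big)+\Phi_h .
\]
The three terms fall under cases (a), (b) and (c) of Lemma \ref{lem:mart}, the second one by \eqref{flux}. Proposition \ref{prop:gamma} then gives
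\[
\limsup_n\ \sup_{t\le t_*}\E M_t[W_n]^2\le C(1+t_*)\D(f-h),
\]
with $C$ independent of $h$. The right side can be made arbitrarily small.
\end{proof}

Subtracting the statements for the two choices of $\Psi$ proves the equipartition claim of Theorem \ref{thm:main}.

\subsection{End of the proof}
Write $T(t)=T_{Y_0}(t)$ and fix $t_*>\delta$.

\emph{Step 1: test functions in $C_0$.} Let $\varphi\in C_0$. Approximate it by Lipschitz functions in $C_0$ and use \eqref{flux} and \eqref{ELam}. This gives
\begin{equation}\label{piY}
\sup_{t\ge\delta'}\E|\pi_n(t,\varphi)-Y_t(\varphi)|\to0\qquad\text{for every }\delta'>0 .
\end{equation}
The expectation is also bounded uniformly in $t\ge0$.

Suppose that $\varphi$ is an eigenfunction, $G\varphi=\varphi/\lambda$, and put $\xi_t=Y_t(\varphi)-\ip{T_*}\varphi$. Proposition \ref{prop:ident} and \eqref{piY} give
\[
\xi_t-\xi_0+\lambda\int_0^t\xi_s\dd s=\mathfrak e_t,\qquad \sup_{t\le t_*}\E|\mathfrak e_t|\to0 .
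\]
Thus $\xi_t=e^{-\lambda t}\xi_0+\mathfrak e_t-\lambda\int_0^te^{-\lambda(t-s)}\mathfrak e_s\dd s$. The eigenfunctions span a dense subspace of $C_0$, and $P_t$ is a contraction there. Hence, for all $\varphi\in C_0$,
\begin{equation}\label{Ylim}
\sup_{0<t\le t_*}\E|Y_t(\varphi)-\ip{T(t)}\varphi|\to0 .
\end{equation}
Together with \eqref{piY}, this proves the claim for $\varphi\in C_0$ and $t\in[\delta,t_*]$.

\emph{Step 2: no energy accumulates at the ends.} Let $\chi\in C_0$ with $0\le\chi\le1$. Denote by $\pi_n'$ and $\pi_n''$ the profiles of $X'$ and $X''$. Then $\pi_n(t,1-\chi)\le2\pi_n'(t,1-\chi)+2\pi_n''(t,1-\chi)$. By \eqref{mom},
\[
\E\pi_n''(t,1-\chi)\le\|1-\chi\|_{L^1}+o(1).
\]
Let $0<\eps<\delta/2$. The energy of $X'$ is nonincreasing. Apply to $X'$ Proposition \ref{prop:ident} with $\psi=1$, and then \eqref{Ylim}. Uniformly in $t\in[\delta,t_*]$ we get
\[
\E\pi_n'(t,1)\le\frac1\eps\int_{t-\eps}^t\E\pi_n'(s,1)\dd s=\frac1\eps\int_{t-\eps}^tY_0(P_s1)\dd s+o(1).
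\]
By Step 1, $\E\pi_n'(t,\chi)=Y_0(P_t\chi)+o(1)$. Subtract, let $n\to\infty$, and then let $\eps\to0$, using the continuity of $s\mapsto P_s1$ in $C_0$. We obtain
\[
\limsup_n\sup_{\delta\le t\le t_*}\E\pi_n(t,1-\chi)\le C_\delta\|1-\chi\|_{L^2}.
\]
Also $\|T(t)\|_{L^2}\le C_\delta$ for $t\ge\delta$. Writing $\varphi=\chi\varphi+(1-\chi)\varphi$ and letting $\chi\to1$ in $L^2$ extends Step 1 to all $\varphi\in C[0,1]$. By scaling, \eqref{main} now holds on $[\delta,t_*]$ for every initial law.

\emph{Step 3: large times.} Let $t>t_*$. Apply the result at time $t_*$ to the chain started from the law of $X(t-t_*)$. Its mean energy is at most $CN$, by \eqref{mom}. Uniformly in $t>t_*$, this gives
\[
\E|\pi_n(t,\varphi)-\ip{T_*}\varphi|\le C\|P_{t_*}\varphi\|_\infty+o(1).
\]
Moreover $|\ip{T(t)-T_*}\varphi|\le C\|P_{t_*}\varphi\|_\infty$. Letting $t_*\to\infty$ completes the proof of Theorem \ref{thm:main}.\qed

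\medskip
For Theorem \ref{thm:ness}(iii), apply \eqref{main} to the invariant law and let $t\to\infty$. The mean energy is $O(N)$ by \eqref{Sstar}.\qed

\section{Long waves and proof of Theorem \ref{thm:iff}}\label{sec:long}

Twice the energy that the mean motion loses to the baths is
\[
\mathfrak a(X)=\sum_{i=0,N}\int_0^\infty\ip{a_i}{U_sX}^2\dd s=|X|^2-2N\nu_n[X](1).
\]

\begin{lemma}\label{lem:long}
For $0<K\le\sqrt N$ and $X\in\Omega_n$,
\begin{align}
\Lambda_0(X)&\le CN\big(|X|_K^2+K^{-1}|X|^2\big)&&\text{if }K\ge1,\label{L1}\\
N\nu_n[X](1)&\le C\big(|X|^2-|X|_K^2+K|X|^2\big)&&\text{if }K\le1,\label{L2}\\
|X|_K^2&\le Ce^{4\ga K^2}\big(\mathfrak a(X)+N^{-2}|X|^2\big).\label{L3}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathbb A(r,p)=(-\nabla^\star p,-\nabla r-\ga\Delta p)$ on $\ell^2(\Z;\R^2)$, and let $\mathbb U_s=e^{-s\mathbb A}$. The symbol of $\mathbb A$ is
\[
\hat{\mathbb A}(k)=\begin{pmatrix}0&e^{-ik}-1\\1-e^{ik}&4\ga\sin^2(k/2)\end{pmatrix},\qquad |k|\le\pi .
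\]
It satisfies $\|\hat{\mathbb A}(k)\|\le C|k|$ and $\|\hat{\mathbb A}(k)^{-1}\|\le C/|k|$. Let $Y^\circ$ denote the restriction of $Y\in\ell^2$ to the coordinates of $\Omega_n$. Then $(\mathbb AY)^\circ-AY^\circ$ is a combination of $e_0$ and $e_n$ with coefficients $O(\|Y\|_\infty)$. So
\begin{equation}\label{restrict}
\Lambda_0\big((\mathbb AY)^\circ-AY^\circ\big)\le C\sqrt N\,\|Y\|_\infty^2 .
\end{equation}
Split the zero extension of $X$ as $X_{\rm lo}+X_{\rm hi}$, according to whether $|k|\le K/\sqrt N$ or not.

\emph{Proof of \eqref{L1}.} We have $X_{\rm hi}=\mathbb AY$, where $|Y|^2\le CNK^{-2}|X|^2$. The Cauchy--Schwarz inequality in $k$ gives $\|Y\|_\infty^2\le C\sqrt NK^{-1}|X|^2$. By \eqref{Lam} and \eqref{restrict},
\[
\Lambda_0(X)\le C\big(N|X_{\rm lo}|^2+|Y|^2+\sqrt N\|Y\|_\infty^2\big),
\]
and \eqref{L1} follows.

\emph{Proof of \eqref{L2}.} For every $V\in\Omega_n$, the quadratic form $2N\nu_n[V](1)$ is at most $|V|^2$. It is also at most $2\ga\Lambda_0(AV)$. Use the first bound for $X_{\rm hi}^\circ$ and the second for $X_{\rm lo}^\circ$. We have
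\[
|\mathbb AX_{\rm lo}|^2\le CK^2N^{-1}|X|^2,\qquad \|X_{\rm lo}\|_\infty^2\le CKN^{-1/2}|X|^2 .
\]
So \eqref{Lam} and \eqref{restrict} give $\Lambda_0(AX_{\rm lo}^\circ)\le CK|X|^2$.

\emph{Proof of \eqref{L3}.} The bound \eqref{kato} also holds for $\mathbb U_s$. To see this, place $e$ in the middle of a finite chain and let its length tend to infinity.

The zero extension of $U_sX$ solves the equation $\dot Y=-\mathbb AY$ up to a source. This source consists of finitely many coordinate vectors, each multiplied by a constant times $\ip{e_0}{U_sX}$ or $\ip{e_n}{U_sX}$. Duhamel's formula and \eqref{kato} give
\begin{equation}\label{out}
|\mathbb U_sX-U_sX|^2\le C\mathfrak a(X),\qquad s\ge0 .
\end{equation}

Next, the convolution kernel of $\mathbb U_s$ is $O(s^{-2})$ on $|x|\le s/2$. Indeed, away from $k=0$ the eigenvalues of $\hat{\mathbb A}(k)$ have real part at least $c$, so that range contributes $O(e^{-cs})$. Near $k=0$, the matrix $\hat{\mathbb A}(k)/k$ is smooth and has simple eigenvalues. So $\hat{\mathbb A}(k)$ has smooth eigenprojections and eigenvalues $\mu_\pm(k)=\pm ik+O(k^2)$, with $\operatorname{Re}\mu_\pm\ge0$. There $|\mu_\pm'(k)-ix/s|\ge1/4$. Two integrations by parts, with a smooth cutoff, prove the claim.

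It follows that $|(\mathbb U_{2N}X)^\circ|\le C|X|/N$. The other coordinates of $\mathbb U_{2N}X$ are controlled by \eqref{out}. Hence
\[
|\mathbb U_{2N}X|^2\le C\big(\mathfrak a(X)+N^{-2}|X|^2\big).
\]
Finally, the squared norm of the mode $k$ decays at rate at most $2\ga k^2$. So the left side is at least $e^{-4\ga K^2}|X|_K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The hypothesis implies $\E\cH_n(0)=O(N)$. Write $\nu_n=\nu_n[X(0)]$.

Assume \eqref{H}. By \eqref{L1}, $\E\Lambda_0(X(0))=o(N^2)$. Then \eqref{flux} gives $\E|\nu_n(f)-\pi_n(0,f)|\to0$ for Lipschitz $f\in C_0$. The expected masses are bounded, so this holds uniformly for $f$ in any compact subset of $C_0$. The set $\{P_t\varphi:t\ge\delta\}$ is relatively compact in $C_0$. Theorem \ref{thm:main} now gives the sufficiency in (i).

Under the hypothesis of (ii), $\pi_n(0,f)\to\nu_0(f)$ in $L^1$, by Scheff\'e's lemma. So the same argument proves (ii).

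Conversely, suppose that the convergence in (i) holds. Theorem \ref{thm:main} gives $\E\nu_n(P_t\varphi)\to\nu_0(P_t\varphi)$. Taking eigenfunctions and using their density, we get $\E\nu_n(f)\to\nu_0(f)$ for all $f\in C_0$. Hence
\[
\liminf_n\E\nu_n(1)\ge\nu_0((0,1))=\lim_n\E\pi_n(0,1).
\]
This means that $\E\mathfrak a(X(0))=o(N)$. Then \eqref{L3} gives \eqref{H}.

For (iii), the bound \eqref{L2} gives $\E\nu_n[\bar X](1)\to0$. By the Cauchy--Schwarz inequality, the total variation of $\nu_n[X(0)+\bar X]-\nu_n$ is at most
\[
2\big(\nu_n(1)\,\nu_n[\bar X](1)\big)^{1/2}+\nu_n[\bar X](1).
\]
Its expectation tends to $0$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
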